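# Five-connected triangulations of planar point sets without large convex subsets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a set of $n$ points in general position in the plane, and let $k$ be the largest number of them in convex position. We prove that $P$ admits a 5-connected triangulation after $O(k^2)$ points are added inside its convex hull, however large $n$ is. For minimum degree five, $O(k)$ added points suffice. With no added points, $P$ has a triangulation in which all but at most $8k+4$ vertices have degree at least five. The last two bounds are optimal in terms of $k$, up to constant factors. The triangulations come from a fixed point argument on liftings of $P$ to three dimensions.

## 1 Introduction

Consider a set $P$ of $n\ge3$ points in the plane, no three on a line, with convex hull $CH(P)$. A *triangulation* of $P$ is a maximal plane straight-line graph on $P$. It is a *5-degree triangulation* if all its vertices have degree at least five. Every 5-connected triangulation is of this kind, and no planar graph is 6-connected. Throughout, $k$ denotes the size of a largest subset of $P$ in convex position. Added points are always chosen so that no three points become collinear.

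Connectivity up to four is well understood. The following facts can be found in Dey, Dillencourt, Ghosh and Cahill [2].

**Lemma 1.** *A triangulation of at least four points is 3-connected exactly when no edge joins two nonconsecutive hull vertices.*

**Theorem 1.** *Every point set can be augmented by at most two points so that it admits a 4-connected triangulation.*

Diwan, Ghosh and Roy [3] characterized the sets that admit a 4-connected triangulation and gave an $O(n^3)$ algorithm for them. They asked which sets admit 5-connected or 5-degree triangulations, and called for a new method of constructing them. García et al. [5] showed that every sufficiently large set carries a 5-connected union of two plane graphs, whose edges may cross. We know of no earlier general construction for connectivity five without crossings.

We show that the number of points that must be added to reach 5-connectivity is controlled by convex position alone.

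1. $P$ has a triangulation with a set of at most $8k+4$ *terminals* such that every nonempty set of nonterminals has at least five neighbours (Theorem 2).
2. Adding $O(k)$ points inside $CH(P)$ gives a 5-degree triangulation (Theorem 3).
3. Adding $O(k^2)$ points inside $CH(P)$ gives a 5-connected triangulation (Theorem 4).

None of these bounds depends on $n$. They are existence results, and they do not decide when no added point is needed.

The idea is to lift the points and to raise every set that has too few neighbours on the upper hull. A fixed point theorem produces heights at which these demands balance. Roughly, each demand that is only just met costs one edge. Taking $n$ edges from $3n$ leaves average degree four, which is exactly the threshold at which a fifth neighbour appears. The error in this count is governed by the size of one convex polygon.

The tools are classical: regular subdivisions [1], Maxwell's correspondence between liftings and stresses [6], Tutte's equilibrium equations [7], dimension counts as in generic rigidity theory, and Brouwer's theorem.

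Section 2 gives the lower bounds. Sections 3 and 4 describe the liftings and the candidates for terminals. Sections 5 and 6 construct and count the terminals. Section 7 removes the remaining small cuts, and Section 8 lists open problems.

## 2 A necessary condition

**Necessary condition 1.** *If a set with $h$ hull vertices admits a 5-degree triangulation, then it has at least $h+6$ interior points.*

**Proof:** With $N$ points there are $3N-3-h$ edges. So $5N\le 6N-6-2h$. ∎

Thus $k$ points in convex position need at least $k+6$ added interior points. Without added points, their degrees are at least two and sum to $4k-6$, so at least $(k+6)/3$ of them have degree at most four.

## 3 Lifted graphs

A small perturbation of $P$ changes neither $k$ nor the triangulations of $P$. So in Sections 3 to 6 we assume that the $2n$ coordinates are algebraically independent over $\mathbb Q$. Let $K$ be the field they generate.

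Let $\Delta=\{x\in\mathbb R_{\ge0}^P:\sum_p x_p=1\}$ and $S(x)=\{p:x_p>0\}$. Lift each $p\in S(x)$ to $\hat p=(p,-1/x_p)$. Let $B(x)$ be the polyhedron consisting of the convex hull of the lifted points and everything vertically below it.

The vertices and bounded edges of $B(x)$ project to a connected plane graph $G(x)$ with vertex set $V(x)\subseteq S(x)$. If $|S(x)|\ge3$, this graph divides $CH(S(x))$ into convex polygons. Every face, including the outer one, has at most $k$ vertices.

Put $w_{pq}(x)=x_px_q\alpha_{pq}(x)$, where $\alpha_{pq}(x)>0$ is the exterior dihedral angle of $B(x)$ at $\hat p\hat q$ if $pq$ is an edge of $G(x)$, and $\alpha_{pq}(x)=0$ otherwise. We call $w_{pq}$ the *weight* of $pq$.

**Lemma 2.** *Each $w_{pq}$ is continuous on $\Delta$.*

**Proof:** Suppose $x_p,x_q>0$. On the circle of unit vectors $\nu$ orthogonal to $\hat p-\hat q$, the number $\alpha_{pq}$ is the length of the set defined by $\nu_3\ge0$ and $\nu\cdot x_u(\hat u-\hat p)\le0$ for all $u\ne p,q$. The vector $x_u(\hat u-\hat p)$ extends continuously to $x_u=0$ with value $(0,0,-1)$, and it is never parallel to $\hat p-\hat q$. So we are intersecting half-circles that move continuously. Where $x_px_q=0$, continuity follows because $\alpha_{pq}$ is bounded. ∎

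Define the *mass* $\mu_p(x)$ to be proportional to $\max(0,x_p-\frac12)+\sum_q w_{pq}(x)$, with total mass one. Masses are continuous, and $\mu_p(x)>0$ exactly when $p\in V(x)$.

A *stress* on a set of segments assigns a number $\omega_{pq}>0$ to each of them. A point $p$ is in *equilibrium* if it is an end of some segment and $\sum_q\omega_{pq}(q-p)=0$. Such a point lies strictly inside the convex hull of its neighbours, so it has at least three of them.

The upper boundary of $B(x)$ is the graph of a concave function. Across an interior edge $pq$, its gradient jumps by $\omega_{pq}(q-p)$ turned through a right angle, for some $\omega_{pq}>0$. The jumps around a vertex sum to zero. So this *lifting stress* puts every interior vertex of $G(x)$ in equilibrium.

**Lemma 3.** *Suppose that a stress on a set $F$ of segments puts every point of a nonempty set $W\subseteq P$ in equilibrium. Then the coordinates of $W$ are rational functions of the ratios of the stresses and the coordinates of $P\setminus W$. Consequently $|F|\ge2|W|+1$.*

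**Proof:** Each component induced by $W$ has a neighbour outside $W$, as is seen at an extreme point of the component. By the maximum principle, the linear equilibrium equations therefore determine the positions of $W$ uniquely. Thus all $2n$ coordinates lie in a field with $|F|-1+2(n-|W|)$ generators. The inequality follows from algebraic independence. ∎

**Lemma 4.** *Suppose that $|S(x)|\ge3$ and that all lifted points lie on the upper boundary of $B(x)$. If $G(x)$ has $e$ edges and $h$ hull vertices, then*
$$\operatorname{trdeg}_K K(x)\le e-2|V(x)|+h+3 .$$

**Proof:** Let $i=|V(x)|-h$. Consider the field generated by the $e-h$ lifting stresses, the coordinates of the $n-i$ points that are not interior vertices, and the three coefficients of the plane over one bounded face.

By Lemma 3, this field contains $K$. Passing from face to face, it contains the coefficients of all the planes. Hence it contains all heights, and so all $x_p$. Therefore $2n+\operatorname{trdeg}_KK(x)\le(e-h)+2(n-i)+3$. ∎

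## 4 Central points

A *short polygon* is a simple polygon with three or four vertices, all in $P$. Its *sides* are the two open regions of its complement. It is *compatible* with $x$ if it crosses no edge of $G(x)$. A side is *light* if the points in it have total mass at most $1/2$.

A point $z\in V(x)$ is *central* for $x$ if there is a set $W_z$ of at most $4k+1$ points with this property: every compatible short polygon having $z$ in a light side has a vertex in $W_z$. Central points play the part of the centroid of a tree.

**Lemma 5.** *Every $x\in\Delta$ has a central point. A point that is central for $x$ is central throughout a neighbourhood of $x$.*

**Proof:** Near $x$, the vertices and edges of $G(x)$ persist, and sides that are not light remain so. This proves the second statement.

For the first, we may assume that some compatible short polygon has a light side of positive mass, since otherwise every vertex is central. Choose such a polygon $\Gamma$ and light side $\Omega$ with $\mu(\Omega)$ maximum. As $G(x)$ is connected, it has an edge $zy$ with $z$ on $\Gamma$ and $y\in\Omega$. For each edge of $\Gamma$, select a face of $G(x)$ whose closure contains that edge. Let $W_z$ consist of $y$ and the vertices of these faces.

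Suppose that a compatible short polygon $C$ avoids $W_z$ and has $z$ in a light side $\Omega'$. By connectivity, $C$ passes through a vertex of $G(x)$, so it does not lie inside one open face. It cannot meet the boundary of a selected face without using a vertex of that face. Hence $C$ is disjoint from $\Gamma$, and $\Omega'$ contains $\Gamma$ together with one whole side of $\Gamma$.

If this side is $\Omega$, then $\mu(\Omega')\ge\mu(\Omega)+\mu_z$, contrary to maximality. Otherwise $\Omega'$ contains the complement of $\Omega$. It also contains $y$, because $zy$ does not meet $C$. Then $\mu(\Omega')\ge\frac12+\mu_y$, again a contradiction. ∎

Subdivide $\Delta$ barycentrically until the closed star of each vertex has a common central point. Assign each vertex to such a point. Let $g_z$ be the sum of the piecewise linear hat functions of the vertices assigned to $z$. Then $g_z\ge0$, $\sum_zg_z=1$ and $g_z(x)\in\mathbb Q(x)$. Moreover, $z$ is central for $x$ whenever $g_z(x)>0$.

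## 5 Construction of the terminals

Number the nonempty subsets $X\subseteq P$ by distinct positive integers $\rho(X)$, giving smaller numbers to smaller sets. Choose $2n$ positive numbers $\beta_p,\lambda_p$ that are algebraically independent over $K$.

Let $o_X$ be the fifth largest of the numbers $\max_{p\in X}w_{py}$, for $y\notin X$. If there are fewer than five such $y$, put $o_X=0$. So $o_X(x)>0$ exactly when $X$ has at least five outside neighbours in $G(x)$.

For small $\eta>0$, define continuous functions on $\Delta$ by
$$t_z=\max\bigl(0,\ \eta+\beta_zg_z-\max_q\beta_qg_q\bigr),\qquad O_X=\max\bigl(o_X,\ \max_{z\in X}t_z\bigr),$$
$$f_p=\lambda_px_p\min_{X\ni p}O_X^{1/\rho(X)} .$$
Here $0\le t_z\le\eta$. For small $\eta$, $t_z>0$ implies $g_z>0$. A point $z$ that maximizes $\beta_zg_z$ has $t_z=\eta$ and $x_z>0$, so $f_z>0$.

The map $x\mapsto f(x)/\sum_pf_p(x)$ is therefore continuous, and it sends every face of $\Delta$ into itself. By a standard consequence of Brouwer's theorem, such a map is onto. So there is an $x$ at which all $f_p$ equal one number $\gamma>0$. The *terminals* are the points of
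$$Z=\{z:t_z(x)>0\}.$$

Every terminal is central for $x$. Every $O_X$ is positive, so every nonempty set without a terminal has at least five neighbours in $G(x)$. In particular $V(x)=P$. Our task is to bound $|Z|$.

Let $\eta$ tend to zero along a sequence. Then $\gamma\to0$, because $O_P\le\eta$. Put $\theta_X=\gamma^{\rho(X)}$, and let $X(p)$ be a set attaining the minimum in $f_p$. Pass to a subsequence with the following properties.

- The point $x$ converges to some $x^*$.
- The graph $G=G(x)$, the set $Z$, the sets $X(p)$, and the edge or terminal attaining each $O_X$ are constant.
- The ratio of any two of the following converges in $[0,\infty]$: the number $1$, the $\theta_X$, the positive $t_z$, and the weights and lifting stresses of $G$.

Write $a\ll b$ if $a/b\to0$, and $a\lesssim b$ if $a/b$ is bounded. We say that $a$ and $b$ have the same *order*, written $a\asymp b$, if $a\lesssim b\lesssim a$. Thus $1\gg\theta_X\gg\theta_Y$ when $\rho(X)<\rho(Y)$. The order of an edge is that of its weight. The *heaviest* edges at a point are those of largest order.

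Put $S=S(x^*)$, $G^*=G(x^*)$ and $V^*=V(x^*)$. By Lemma 2, the edges of $G^*$ are the edges of $G$ of order $1$. Every lifted point of $S$ lies on the upper boundary of $B(x^*)$, since otherwise it would not be a vertex of $G$.

For all $q\in X$ we have $\lambda_qx_qO_X^{1/\rho(X)}\ge\gamma$, with equality if $X=X(q)$. Hence $O_X\gtrsim\theta_X$ for every $X$, and
$$\lambda_qx_q\ge\lambda_px_p\quad\text{for all }q\in X(p).\tag{1}$$
Let $\mathcal F=\{X(p):p\in S\}$. Every $Y\in\mathcal F$ satisfies $O_Y\asymp\theta_Y$, and $Y\subseteq S$ by (1).

**Lemma 6.** *We have $Z\subseteq S$ and $\operatorname{trdeg}_KK(x^*)\ge|S|-|\mathcal F|+|Z|-1$.*

**Proof:** If $p,q\in S$ and $X(p)=X(q)$, then $\lambda_px_p^*=\lambda_qx_q^*$ by (1). So $\lambda_p/\lambda_q\in K(x^*)$.

For $z\in Z$ we have $\beta_zg_z(x^*)=\max_q\beta_qg_q(x^*)>0$. So $Z\subseteq S$, and $\beta_z/\beta_{z'}\in K(x^*)$ for all $z,z'\in Z$. Among these ratios, $|S|-|\mathcal F|+|Z|-1$ are algebraically independent over $K$. ∎

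If $|S|\le2$, then $|Z|\le2$. We assume from now on that $|S|\ge3$.

**Lemma 7.** *If $\emptyset\ne D\subsetneq Y\in\mathcal F$, then five points outside $D$ are joined to $D$ by edges of weight $\gtrsim\theta_D$.*

**Proof:** For $z\in D$ we have $t_z\le O_Y\ll\theta_D$. Since $O_D\gtrsim\theta_D$, it follows that $o_D\gtrsim\theta_D$. ∎

Call a point of $P$ *inner* if it lies in the interior of $CH(S)$. All points of $S\setminus V^*$ are inner.

**Lemma 8.** *An inner point and all its neighbours in $G$ belong to $S$. Suppose that the heaviest edges at the points of a set $W$ of inner points all have the same order. Then these edges carry a stress that puts every point of $W$ in equilibrium.*

**Proof:** The concave function describing $B(x)$ is negative, and it is uniformly bounded below on $CH(S)$. So its supporting planes at an inner point $p$ have bounded coefficients. The heights of $p$ and its neighbours are therefore bounded, and these points lie in $S$.

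For planes of bounded slope, the angle between them is comparable to the difference of their gradients. Hence $\omega_{pq}\asymp w_{pq}$ for all edges at $p$. Divide the equilibrium equations at $W$ by the weight of one heaviest edge, and take the limit. ∎

## 6 The number of terminals

For $U\subseteq S$, define its *excess* by
$$\operatorname{ex}(U)=\tfrac12\sum_{p\in U\cap V^*}\bigl(\deg_{G^*}p-4\bigr).$$
Let $h\le k$ be the number of vertices of $CH(S)$. Lemmas 4 and 6 give
$$|Z|\le \operatorname{ex}(S)-\bigl(|S|-|\mathcal F|\bigr)+h+4.\tag{2}$$
We bound the right side by partitioning $S$ into blocks.

For $Y\in\mathcal F$, call an edge *$Y$-heavy* if its weight is $\gg\theta_Y$. Let $A_Y$ be the set of points outside $Y$ that are joined to $Y$ by a $Y$-heavy edge, and put $\bar Y=Y\cup A_Y$. Since $o_Y\lesssim\theta_Y$, we have $|A_Y|\le4$.

A *block* is a set $U$ together with a set $\bar U\supseteq U$ and an integer *cost*. Start with no blocks, and process the sets $Y\in\mathcal F$ in decreasing order of $\rho$.

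**Step 1.** If $Y$ is contained in a block, call $Y$ *nested* and go to the next set. Otherwise call $Y$ *new*.

**Step 2.** Check whether the following three conditions hold.

- $|Y|\ge2$.
- $Y$ meets no block.
- There is an inner point $y\in A_Y$ whose $Y$-heavy edges all end in $\bar Y$, with at most one of them ending in $A_Y$.

If so, $Y$ *absorbs* one such point $y$, and we put $Y^+=Y\cup\{y\}$ with cost two. If not, put $Y^+=Y$ with cost one.

**Step 3.** Make $(Y^+,\bar Y)$ a block. Merge it, one at a time, with the earlier blocks that meet $Y^+$. Merging $(U,\bar U)$ with $(U',\bar U')$ gives $(U\cup U',\bar U\cup\bar U')$, and the costs are added.

After each round the blocks are disjoint. At the end they partition $S$.

**Lemma 9.** *A block $U$ of cost $m$ satisfies $|\bar U\setminus U|\le5-m$.*

**Proof:** This holds for $(Y^+,\bar Y)$. Consider a merge of $U\supseteq Y^+$ with an earlier block $U'$ of cost $m'$. Put $D=U\cap U'=Y^+\cap U'$. We claim that five points outside $D$ are joined to $D$ by $Y$-heavy edges.

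If $Y$ absorbs nothing, then $D\subsetneq Y$ and Lemma 7 applies.

If $Y$ absorbs $y$, then $D=\{y\}$. By Lemma 8, $y$ has at least three heaviest edges. They are $Y$-heavy, so at least two of them end in $Y$. Every earlier set $Y'$ is disjoint from $Y$, and these two edges are also $Y'$-heavy. So no earlier set absorbed $y$. Hence $y$ lies in an earlier member of $\mathcal F$, which has at least two points. Lemma 7 again proves the claim, because $\theta_{\{y\}}\gg\theta_Y$.

By construction, a $Y$-heavy edge from $U$ ends in $\bar U$, and one from $U'$ ends in $\bar U'$. So the five points lie in $(\bar U\cap\bar U')\setminus D$. Inclusion and exclusion gives
$$|(\bar U\cup\bar U')\setminus(U\cup U')|\le(5-m)+(5-m')-5 .\qquad∎$$

Let $\mathcal F_U$ be the family of members of $\mathcal F$ contained in a final block $U$. These families partition $\mathcal F$. Also $|\mathcal F_U|\le|U|$, because $p\in X(p)$.

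**Lemma 10.** *Every final block satisfies $\operatorname{ex}(U)\le|U|-|\mathcal F_U|+7$. If $U$ contains no vertex of $CH(S)$, then $\operatorname{ex}(U)\le|U|-|\mathcal F_U|$.*

**Proof:** If $U=\{p\}$, then $U\in\mathcal F$. So $\deg_{G^*}p\le4$ and $\operatorname{ex}(U)\le0$.

Assume that $|U|\ge2$. A new singleton is never merged, so every new set in $U$ has at least two points. Let $m$ be the cost of $U$, and put $A=\bar U\setminus U$. Let $H$ consist of the edges that are $Y$-heavy and meet $Y^+$, for some new $Y\in\mathcal F_U$.

Each edge of $H$ has one end in $U$ and the other in $\bar U$. Moreover, $H$ contains the heaviest edges at every point of $U$. This follows from Lemma 7 for a point of a new set, and from Step 2 for an absorbed point.

*A lower bound on $|H|$.* Let $Y\in\mathcal F_U$ be nested. Each of its points lies in $Y'^+$ for an earlier new set $Y'$, and $\theta_Y\gg\theta_{Y'}$. There are two possibilities.

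- $O_Y$ is attained by an edge. This edge belongs to $H$ and has order $\theta_Y$.
- $O_Y$ is attained by some $t_z$. Then $z$ lies in no earlier member of $\mathcal F$, so $z$ was absorbed. Different sets $Y$ give different points $z$.

The cost $m$ is the number of new sets plus the number of absorptions. So at least $|\mathcal F_U|-m$ different orders $\kappa\ll1$ occur in $H$.

For each order $\kappa\ll1$ in $H$, let $W_\kappa$ be the set of points of $U$ whose heaviest edges have order $\kappa$. These sets partition $U\setminus V^*$. By Lemmas 8 and 3, $H$ has at least $2|W_\kappa|+1$ edges of order $\kappa$. This also holds when $W_\kappa$ is empty.

Suppose that $e$ edges of $G^*$ meet $U$, and that $d$ of them have only one end in $U$. We have shown that
$$|H|\ge e+2|U\setminus V^*|+|\mathcal F_U|-m .$$
Since $\operatorname{ex}(U)=e-d/2-2|U\cap V^*|$, it follows that
$$\operatorname{ex}(U)\le|H|-2|U|-|\mathcal F_U|+m-d/2.\tag{3}$$
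Planarity and Lemma 9 give $|H|\le3|\bar U|-6\le3|U|+9-3m$. As $m\ge1$, the first statement follows.

*An upper bound on $|H|$ when all points of $U$ are inner.* By Lemma 8, no point of $U$ is a vertex of $CH(\bar U)$. So $U$ lies inside $CH(A)$. We claim that
$$|H|\le3|U|+|A|-3.\tag{4}$$
If $A$ is in convex position, the right side is the number of interior edges of a triangulation of $\bar U$, and (4) holds.

Otherwise $A$ consists of a triangle $abc$ and a point $y$ inside it. Then $m=1$, so $U$ is a new set $Y$ that met no block and absorbed nothing. Lemma 8 gives $a,b,c\in S$, so $y$ is inner. It suffices to add five edges within $A$ to $H$, possibly curved, without crossings, since then $|H|+5\le3(|U|+4)-6$. As $y$ was not absorbed, one of two cases occurs.

*Case 1:* $y$ has two $Y$-heavy edges to $\{a,b,c\}$. Add these two edges and the three edges of the triangle.

*Case 2:* $y$ has a $Y$-heavy edge to a point $q\notin\bar Y$. Delete $A$ from the graph of $Y$-heavy edges, and let $Q$ be the component of $q$. It is disjoint from $Y$.

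If $Q$ has a point outside the triangle, then all of $A$ lies on the outer face of $H$. Add a 4-cycle and a chord in that face. If not, all points of $Q$ are inner, so by Lemma 8 $Q$ has at least three neighbours in $A$, say $y,a,b$. Draw $ya$ and $yb$ along $Q$, and add the three edges of the triangle. This proves (4).

*Conclusion.* By (3), (4) and Lemma 9,
$$\operatorname{ex}(U)\le|U|-|\mathcal F_U|+2-d/2 .$$
This settles the case $d\ge4$. For $d\le3$ we show that $\operatorname{ex}(U)\le0$, which suffices. This is clear if $U^*=U\cap V^*$ is empty.

Otherwise $U^*$ is in equilibrium under the lifting stress of $G^*$. So it lies inside the convex hull of its outside neighbours, and $d=3$. The forces on these three edges have zero sum and zero total moment. Their lines are therefore concurrent or parallel. By algebraic independence, the three edges have a common end $p$.

There are three distinct outside neighbours, so $p\in U^*$. The set $U^*\setminus\{p\}$ has no outside neighbour other than $p$, so it is empty. Thus $U^*$ is one vertex of degree three, and $\operatorname{ex}(U)<0$. ∎

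At most $h$ blocks contain a vertex of $CH(S)$. Summing Lemma 10 and using (2) gives $|Z|\le8h+4$. Take any $x$ in our subsequence and complete $G(x)$ to a triangulation. Its cycles of length at most four are compatible with $x$. This proves our first main result.

**Theorem 2.** *Every set $P$ has a triangulation $T$, a set $Z$ of at most $8k+4$ terminals, and positive masses of total one, with the following properties.*

1. *Every nonempty set $X\subseteq P\setminus Z$ has at least five neighbours outside $X$. In particular, every nonterminal has degree at least five.*
2. *For each $z\in Z$, a set $W_z$ of at most $4k+1$ points meets every cycle of length at most four that has $z$ in a light side.*

## 7 A 5-connected triangulation

Call a cycle *bad* if it has length at most four and has vertices in both sides. We first shield the hull, and then destroy all bad cycles.

Let $P'$ be the set of interior points of $P$. By adding at most three points, we may assume that $|P'|\ge3$. Triangulate $P'$ by Theorem 2, and take $Z$, the masses and the sets $W_z$ from that theorem.

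A *band* joins a convex polygon $u_1\dots u_l$ to a slightly shrunken copy $u_1'\dots u_l'$ by the edges $u_iu_i'$ and $u_iu'_{i+1}$.

Let $L_0=a_1\dots a_h$ be the boundary of $CH(P)$, and put the origin inside it. For small $\varepsilon>0$, let
$$s_i=(1-2\varepsilon)a_i,\qquad r_i=(1-\varepsilon)(a_i+a_{i+1})/2 .$$
The polygon $L_1=s_1r_1\dots s_hr_h$ is convex. Join $a_i$ to $r_{i-1}$, $s_i$ and $r_i$. Attach two further polygons $L_2$ and $L_3$ by successive bands, keeping $P'$ inside $L_3$.

We call this structure the *collar*. It serves the same purpose as the annular region in [3]. Triangulate the region between $L_3$ and $CH(P')$ arbitrarily. We obtain a triangulation $T_0$ with $O(k)$ new vertices and edges.

A cycle of length at most four that meets $L_0\cup L_1$ uses only collar edges. By inspection of these edges, it bounds one or two faces, or it has no vertex outside it. So bad cycles avoid $L_0\cup L_1$.

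Let a cycle $C$ pass through an interior vertex $v$. Each side of $C$ has a *wedge* at $v$. It consists of the two edges of $C$ at $v$ and the edges at $v$ that enter this side. The latter are the *middle edges* of the wedge. Both wedges of a bad triangle have middle edges.

**Lemma 11.** *Let $\Omega$ and $\Omega'$ be sides of cycles $C$ and $C'$ of length at most four through $v$. If their wedges at $v$ share no edge, then $\Omega\cap\Omega'=\emptyset$.*

**Proof:** Let $a$ and $b$ be the neighbours of $v$ on $C$. The edges $va$ and $vb$ enter the other side of $C'$. So $a,b\notin\Omega'$, and either of them can lie on $C'$ only as the vertex opposite to $v$.

Suppose that $C$ enters $\Omega'$. A maximal arc of $C$ in $\Omega'$ is a subpath of $C-v$ with both ends on $C'$. Its ends cannot be $a$ and $b$. So it is a single edge from the vertex of $C'$ opposite to $v$ to another vertex of $C'-v$. Such an edge belongs to $C'$, a contradiction.

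Thus $\Omega'$ lies in one side of $C$. Looking near $v$ shows that this side is not $\Omega$. ∎

We shall *mark* some edges at some vertices. A cycle is *cut at $v$* if each of its two wedges at $v$ has a middle edge marked at $v$.

**Lemma 12.** *With $O(k^2)$ marks, every bad cycle of $T_0$ can be cut at one of its vertices.*

**Proof:** We first *choose* $O(k^2)$ edges at vertices so that every bad cycle has a vertex at which both wedges contain a chosen edge. We say that the cycle is *pierced* there.

Choose all $O(k)$ edges at the vertices of $L_2\cup L_3$. The remaining bad cycles lie in $P'$. At most four of them have no point of $P'$ outside, since such a cycle is the hull of $P'$ or encloses all but one face of a triangular hull. Pierce these individually.

For any other bad cycle, call a side of smaller mass its *small* side, and the other its *large* side. The small side is light, and its points of $P'$ have at most four outside neighbours in $P'$. By Theorem 2, it contains a terminal $z$, and the cycle passes through some $v\in W_z$. Assign the cycle to the pair $(z,v)$. There are $O(k^2)$ pairs.

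Fix one pair. Its small sides all contain $z$, so their wedges meet pairwise by Lemma 11. Hence each of these wedges contains one of the two end edges of a minimal one.

No three large sides are pairwise disjoint. Otherwise, take the one of least mass. The small side of its cycle would contain the other two, and so would have the greater mass. Thus no three large wedges are pairwise disjoint. Choose the end edges of a minimal large wedge. The large wedges that miss both are disjoint from it, so they meet pairwise and two more edges suffice. Altogether six chosen edges pierce all cycles of the pair.

Now mark every chosen edge at its vertex, together with the two edges before it and the two after it. Let a bad cycle $C$ be pierced at $v$. If both wedges at $v$ have middle edges, then $C$ is cut at $v$.

Otherwise $C=vaub$, where $vab$ is a face. Then $aub$ is a bad triangle. If this triangle is pierced at $u$, then $C$ is cut at $u$. By symmetry, it remains to consider the case where it is pierced at $a$.

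The wedges of $C$ at $a$ arise from those of the triangle by moving the face $vab$ from one wedge to the other. The enlarged wedge keeps a marked middle edge. If the reduced wedge has a middle edge, then it has one within two steps of a chosen edge, and $C$ is cut at $a$.

If the reduced wedge has no middle edge, then $vau$ is also a face. In that case the edge $va$ determines $C$ up to two choices. Both $v$ and $a$ carry chosen edges, so by planarity there are $O(k^2)$ such cycles. Cut each of them at $u$ with two further marks. ∎

Let $v$ be an interior vertex of degree at least four. After adding at most four marks, we may assume that the marked edges at $v$ are $va_1,\dots,va_d$ in circular order, with $d\ge4$ and all consecutive angles less than $\pi$. The *expansion* of $v$ is the following operation.

**Step 1.** On a tiny circle around $v$, place $s_i$ on $va_i$ and place $r_i$ on the bisector of the angle $a_iva_{i+1}$. Draw the polygon $M=s_1r_1\dots s_dr_d$.

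**Step 2.** Delete the edges at $v$. Join $s_i$ to $a_i$. Join $r_i$ to all former neighbours of $v$ from $a_i$ to $a_{i+1}$ inclusive.

**Step 3.** Attach a shrunken copy $M'$ of $M$ by a band, and join $v$ to all vertices of $M'$.

For a small enough circle all triangles are correctly oriented, so the result is a triangulation. We then perturb the $4d$ new points into general position. If an edge $uv$ was marked at $u$, we transfer this mark to an edge from $u$ to $M$.

After the expansion, $v$ and all new points have degree at least five. Each $a_i$ gains two edges, and no degree decreases.

**Lemma 13.** *Suppose that $v$ is not adjacent to the hull, and let $C'$ be a bad cycle after the expansion of $v$. Contracting $J=M\cup M'\cup\{v\}$ to $v$ turns $C'$ into a bad cycle $C$ that is not cut at $v$. If $C$ is cut at another vertex, then so is $C'$.*

**Proof:** If $C'$ avoids the connected set $J$, then $C=C'$ was already bad.

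A cycle of length at most four that lies in $J$, or has only one vertex outside $J$, bounds one or two faces. Also, no two vertices of $M$ have two common neighbours outside $J$. So, up to symmetry, two cases remain: $C'$ meets $J$ only in some $r_i$, or $C'=a_is_ir_ib$ with $b\notin J$. In the second case $a_is_ir_i$ is a face, so $a_ir_ib$ is a bad triangle with the same contraction. It is therefore enough to consider the first case.

There, one wedge of $C$ at $v$ lies between $va_i$ and $va_{i+1}$. So $C$ is not cut at $v$. The side belonging to this wedge has the same vertices as the corresponding side of $C'$, so it contains a vertex.

The other side contains at least $d-1\ge3$ faces. If it is bounded, it must therefore contain a vertex. If it is unbounded, it contains a hull vertex, because $C$ has at most one. So $C$ is bad.

Finally, a marked middle edge at any other vertex remains a marked middle edge after the expansion. ∎

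We can now prove the other two main results.

**Theorem 3.** *Every set $P$ admits a 5-degree triangulation after $O(k)$ points are added inside $CH(P)$. For some sets, $k+6$ such points are necessary.*

**Proof:** By Theorem 2, $T_0$ has $O(k)$ vertices of degree less than five. They lie in $P'\cup L_3$, and those of degree three lie in $P'$. Treat them in turn.

If a vertex has degree four, expand it. If a vertex $p$ has degree three, then each neighbour $v$ is an interior vertex of degree at least four. Expand one of them with $vp$ marked. Each operation uses $O(1)$ points and creates no vertex of degree less than five. The lower bound is Necessary condition 1. ∎

**Theorem 4.** *Every set $P$ admits a 5-connected triangulation after $O(k^2)$ points are added inside $CH(P)$.*

**Proof:** Mark $T_0$ as in Lemma 12. Expand, one at a time, the vertices at which some bad cycle of $T_0$ is cut. They have degree at least four and lie outside $L_0\cup L_1$. This adds $O(k^2)$ points.

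By Lemma 13, at every stage each bad cycle is cut at a vertex that is still to be expanded. So the final triangulation $T$ has no bad cycle. Let $X$ be a set of at most four vertices.

Suppose that $X$ contains at least two hull vertices. The graph $T-L_0$ is a triangulation whose boundary $L_1$ has no chord, so it is 3-connected by Lemma 1. Each hull vertex has three neighbours in $L_1$. Hence $T-X$ is connected.

Suppose that $X$ contains at most one hull vertex and disconnects $T$. Then $X$ also disconnects the maximal planar graph obtained by joining a new vertex to all of $L_0$. Every minimal vertex cut of a maximal planar graph induces a separating cycle. So $X$ contains a cycle with a vertex inside it and a hull vertex outside it. This cycle is bad, a contradiction. ∎

## 8 Concluding remarks

For most point sets $k$ is small. Valtr [8] showed that $m$ uniform random points in a square are in convex position with probability $\bigl(\binom{2m-2}{m-1}/m!\bigr)^2$. So for $n$ such points, $\Pr(k\ge m)\le(16n)^m/(m!)^3$, and $k=O(n^{1/3})$ with probability tending to one.

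A random set therefore needs only $O(n^{1/3})$ added points for a 5-degree triangulation, and $O(n^{2/3})$ for a 5-connected one. For the sets of Erdős and Szekeres [4], which have $k=O(\log n)$, the bounds are $O(\log n)$ and $O(\log^2n)$.

Three questions remain open.

1. The worst-case number of interior points needed for 5-connectivity lies between $k+6$ and $O(k^2)$. Is it linear in $k$?
2. Our construction uses a fixed point theorem. Can such triangulations be found in polynomial time?
3. Is there an $\varepsilon>0$ such that every set with $k\le\varepsilon n$ has a 5-connected triangulation with no added points?
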